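\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Hol}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\diam}{diam}

\title[Multifractal analysis of multidimensional continued fractions]{Thermodynamic formalism and multifractal analysis of Birkhoff averages for multidimensional continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C45, 37D35, 11K55, 11J70}
\keywords{Birkhoff spectra, non-conformal maps, Jacobi--Perron algorithm, Brun algorithm, phase transitions}

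\begin{document}

\begin{abstract}
We determine the dimension spectrum of Birkhoff averages for piecewise projective R\'enyi maps with countably many branches in every dimension. These maps are non-conformal, and they include the Jacobi--Perron and Brun algorithms. We prove a conditional variational formula and locate the flat part of the spectrum. Under an explicit summability condition, each level set of non-maximal dimension carries a unique ergodic measure of full dimension. Below its maximum, the spectrum is then real-analytic where its value is not an integer, and it has a corner where its value is an integer. As an application, we describe the Khinchin spectra of both algorithms. In dimension $d\geq2$, the decreasing branch of the Khinchin spectrum of Brun's algorithm has exactly $d-2$ corners.
\end{abstract}

\maketitle

\section{Introduction}
Consider an expanding map $f$ of a set $\Lambda\subset\R^d$, a potential $\phi$, and the sums $S_n\phi:=\sum_{k<n}\phi\circ f^k$. An ergodic measure sees only one limit of the averages $S_n\phi/n$. The Birkhoff spectrum accounts for the other limits: it assigns to $\alpha$ the Hausdorff dimension $b(\alpha)$ of the set where the limit equals $\alpha$. One wants to compute $b$, to decide where it is real-analytic, strictly monotone or constant, and to find the measures of full dimension on the level sets.

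For conformal maps much is known. Barreira and Saussol \cite{BS} treated conformal repellers. For the Gauss map, Pollicott and Weiss \cite{PW} studied the growth of denominators, and Fan, Liao, Wang and Wu \cite{FLWW} proved that the Khinchin spectrum is real-analytic. Iommi and Jordan \cite{IJ1,IJ2} developed the theory for interval maps with countably many branches. In the presence of parabolic points, Jaerisch and Takahasi \cite{JT} obtained conditional variational formulas, and Arima \cite{Ar} answered the questions above for non-uniformly expanding R\'enyi interval maps.

A continued fraction algorithm in dimension $d\geq 2$ has countably many branches and is neither conformal nor affine. Non-conformal Birkhoff spectra have been computed for certain carpets \cite{Re}, for finitely generated planar self-affine sets \cite{BJKR}, and for infinitely generated self-affine sets with typical translations \cite{KR}; see also \cite{BM} for Lyapunov spectra in higher dimensions. These results do not apply to the classical algorithms, for which we know of no earlier computation of a Birkhoff spectrum. In this paper we answer the questions above for a class of maps that contains the Jacobi--Perron and Brun algorithms in every dimension.

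Let $\{\Delta_v\}_{v\in V}$ be finitely many disjoint bounded open convex polytopes in $\R^d$. Let $\A$ be the countable edge set of a strongly connected directed graph on $V$. A word $w$ is a finite path. It leads from a vertex $v^-(w)$ to a vertex $v^+(w)$, and it is a loop if these coincide. Write $\hat x:=(1,x)\in\R^{d+1}$. To each $a\in\A$ we attach a matrix $M_a$ with $|\det M_a|=1$ and the projective map $g_a$ for which $M_a\hat x$ is a positive multiple of $\widehat{g_a(x)}$ on $\overline{\Delta}_{v^+(a)}$. For $w=w_0\cdots w_{n-1}$ put
\[
M_w:=M_{w_0}\cdots M_{w_{n-1}},\qquad g_w:=g_{w_0}\circ\cdots\circ g_{w_{n-1}},\qquad \Delta(w):=g_w(\Delta_{v^+(w)}).
\]
The map $f$ which equals $g_a^{-1}$ on $\Delta(a)$ is called a \emph{projective R\'enyi map} if, for some $C,\epsilon_0>0$, the following conditions hold:
\begin{itemize}
\item[(R1)] The sets $\Delta(a)$, $a\in\A$, are pairwise disjoint and $\Delta(a)\subset\Delta_{v^-(a)}$.
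\item[(R2)] $\|M_w\|\leq C|M_w\hat x|$ for all words $w$ and all $x\in\Delta_{v^+(w)}$.
\item[(R3)] $\diam\Delta(w)\leq Ce^{-\epsilon_0|w|}$ for all words $w$, and $\diam \Delta(a)\leq C\|M_a\|^{-\epsilon_0}$ for all $a\in\A$.
\item[(R4)] For some vertex $v_0$, the Zariski closure of $\{M_w:w\text{ is a loop at }v_0\}$ contains $\mathrm{SL}_{d+1}(\R)$.
\end{itemize}
Condition (R2) is R\'enyi's condition that the Jacobians of the maps $g_w$ have bounded distortion. Let $\Lambda$ be the set on which all iterates of $f$ are defined, and let $\delta:=\dim_H\Lambda$.

\begin{example}\label{ex}
The \emph{Jacobi--Perron map} on $(0,1)^d$ is
\[
f(x)=\bigl(\{x_2/x_1\},\dots,\{x_d/x_1\},\{1/x_1\}\bigr),
\]
where $\{\cdot\}$ denotes the fractional part. The (multiplicative) \emph{Brun map} on the simplex $1>x_1>\dots>x_d>0$ sends $x$ to the decreasing rearrangement of $(\{1/x_1\},x_2/x_1,\dots,x_d/x_1)$. For $d=1$ both are the Gauss map. For every $d$ both are projective R\'enyi maps; see Appendix \ref{app alg}.
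\end{example}

Let $\Hol$ be the space of functions $\zeta$ on $\bigcup_a\Delta(a)$ such that the functions $\zeta\circ g_a$ are H\"older with a common exponent and a common H\"older constant. These potentials may be unbounded. We write $\zeta_w:=(S_{|w|}\zeta)\circ g_w$, extended continuously to $\overline\Delta_{v^+(w)}$. Fix $\phi,\psi\in\Hol$ with $\inf\psi>0$, and set
\[
\Lambda_\alpha:=\Bigl\{x\in\Lambda:\lim_{n\to\infty}\frac{S_n\phi(x)}{S_n\psi(x)}=\alpha\Bigr\},\qquad b(\alpha):=\dim_H\Lambda_\alpha .
\]
The main case is $\psi=1$. General $\psi$ allows for parabolic maps (Remark \ref{rem parabolic}). Let $\I$ be the open interval between the infimum and the supremum of $\phi_w(x_w)/\psi_w(x_w)$, where $w$ ranges over loops and $x_w$ is the fixed point of $g_w$. Let $M_\alpha(f)$ be the set of ergodic $f$-invariant probability measures $\mu$ on $\Lambda$ which integrate $\phi$, $\psi$ and $\log|\det Df|$ and satisfy $\mu(\phi)=\alpha\mu(\psi)$. We denote the Lyapunov exponents of $\mu$ by $0<\chi_1(\mu)\leq\dots\leq\chi_d(\mu)$, and the least dimension of a set of full measure by $\dim_H\mu$.

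Let $\sigma_0(w)\geq\dots\geq\sigma_d(w)$ be the singular values of $M_w$, and let $\rho_j:=\sigma_j/\sigma_0$. As in Falconer \cite{Fa}, for an integer $0\le k<d$ and $s\in[k,k+1]$ we put
\[
\Phi^s:=\rho_1\cdots\rho_k\,\rho_{k+1}^{\,s-k},\qquad
P(s,\zeta):=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\Phi^s(w)e^{\sup\zeta_w}\quad(\zeta\in\Hol).
\]
The pressure $P(s,\zeta)$ is finite if and only if the sum with $n=1$ converges. We consider the following condition on $\alpha$:
\begin{itemize}
\item[(O)] If the series $\sum_{a\in\A}\Phi^s(a)\exp\bigl(\sup q(\phi_a-\alpha\psi_a)\bigr)$ converges for some $0<s<\delta$ and $q\neq0$, then it converges on a neighborhood of $(s,q,\alpha)$.
\end{itemize}
Our main results are the following.

\begin{thm}\label{thm formula}
Let $f$ be a projective R\'enyi map and let $\alpha\in\I$. Assume that $\psi$ is bounded or that $\alpha$ satisfies (O). Then
\[
b(\alpha)=\sup_{\mu\in M_\alpha(f)}\dim_H\mu=\inf\Bigl\{s\in[0,d]:\inf_{q\in\R}P\bigl(s,q(\phi-\alpha\psi)\bigr)\leq0\Bigr\}>0 .
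\]
\end{thm}

\begin{thm}\label{thm main}
Let $f$ be a projective R\'enyi map. Let $\alpha\in\I$ satisfy (O) and $b(\alpha)<\delta$.
\begin{itemize}
\item[(B1)] There is a unique $\mu_\alpha\in M_\alpha(f)$ with $\dim_H\mu_\alpha=b(\alpha)$.
\item[(B2)] If $b(\alpha)$ is not an integer, then $b$ is real-analytic near $\alpha$ and $b'(\alpha)\neq0$.
\item[(B3)] If $b(\alpha)=k$ is an integer, then $b$ is not differentiable at $\alpha$. Its one-sided derivatives at $\alpha$ exist, are non-zero and have the same sign. The steeper one is $\chi_{k+1}(\mu_\alpha)/\chi_k(\mu_\alpha)>1$ times the other.
\end{itemize}
\end{thm}

\begin{thm}\label{thm flat}
Let $f$ be a projective R\'enyi map with $P(s,0)<\infty$ for some $s<\delta$. There is a unique ergodic measure $\mu_{\max}$ with finite Lyapunov exponents and dimension $\delta$. Let $\psi=1$, let $\phi\in\Hol$ be bounded below, and put
\[
\alpha_0:=\mu_{\max}(\phi)\in(-\infty,\infty],\qquad \mathfrak R:=\sup_{a\in\A}\frac{\sup\phi_a}{\log(2\|M_a\|)} .
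\]
Then $\{\alpha\in\I:b(\alpha)=\delta\}$ equals $\I\cap\{\alpha_0\}$ if $\mathfrak R<\infty$, and $\I\cap[\alpha_0,\infty)$ if $\mathfrak R=\infty$. If (O) holds throughout $\I$, then $b$ is continuous on $\I$ and strictly increasing to the left of $\alpha_0$. If moreover $\mathfrak R<\infty$, it is strictly decreasing to the right of $\alpha_0$.
\end{thm}

The corners in (B3) have no counterpart for conformal maps. They occur even when the alphabet is finite and the potential is analytic.

There are two main difficulties. First, $\log\Phi^s$ is not a Birkhoff sum, and the derivative need not have a dominated splitting. Hence the thermodynamic formalism of countable Markov shifts used in \cite{Ar,IJ1} is not available. Following Guivarc'h and Le Page \cite{GL}, we let a transfer operator act on a product of projective spaces. Its Gibbs measures are of the kind constructed in \cite{FK,KR}. We obtain a spectral gap by comparing two Gibbs measures, an idea taken from Morris \cite{Mo}. The same comparison gives the strict inequality in (B3).

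Second, the dimension of a measure is no longer its entropy divided by an exponent. Dimension formulas for Bernoulli measures have been proved for affine systems \cite{BHR,Ra,LPZ}, for the projective plane \cite{LPX}, and for surface repellers \cite{LPTX}. The measures $\mu_\alpha$ are not Bernoulli and use infinitely many branches. Appendix \ref{app dim} therefore contains a self-contained proof of the formula that we need.

\begin{rem}\label{rem parabolic}
Suppose that $f=f_0^{\psi}$ is induced from a non-uniformly expanding map $f_0$, as the Brun map is induced from the subtractive Brun algorithm. Suppose that $\phi$ is induced from a function $\phi_0$ which is bounded below. The set of $x\in\Lambda$ whose $f_0$-average of $\phi_0$ equals $\alpha$ is contained in $\Lambda_\alpha$. It has full measure for every $\mu\in M_\alpha(f)$, because the sums of $\phi_0-\inf\phi_0$ are monotone and $S_{n+1}\psi/S_n\psi\to1$ almost everywhere. Hence Theorems \ref{thm formula} and \ref{thm main} also describe the spectrum of $f_0$ on $\Lambda$. Since our branches are projective, they do not contain the theorems of \cite{Ar} on general $C^2$ branches. We make no claim about the endpoints of $\I$, or about analyticity at points where $b=\delta$.
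\end{rem}

\subsection{Application to Jacobi--Perron and Brun expansions}
Let $d\geq2$ and let $f$ be one of the maps of Example \ref{ex}. For $x\in\Lambda$ let $a_1(x):=\lfloor 1/x_1\rfloor$ and $a_n:=a_1\circ f^{n-1}$. In the Jacobi--Perron algorithm, $a_n$ is the largest entry of the $n$th digit vector. Here $\delta=d$, and $\mu_{\max}$ is the absolutely continuous invariant measure. For $r>0$ define
\begin{align*}
k(\alpha)&:=\dim_H\Bigl\{x\in\Lambda:\frac1n\sum_{i=1}^n\log a_i(x)\to\alpha\Bigr\},\\
b_r(\alpha)&:=\dim_H\Bigl\{x\in\Lambda:\frac1n\sum_{i=1}^na_i(x)^r\to\alpha\Bigr\}.
\end{align*}

\begin{thm}\label{thm khinchin}
Let $\alpha_0:=\mu_{\max}(\log a_1)$. The Khinchin spectrum $k$ is continuous on $(0,\infty)$, strictly increasing on $(0,\alpha_0]$ and strictly decreasing on $[\alpha_0,\infty)$. We have $k(\alpha_0)=d$ and
\[
\lim_{\alpha\to\infty}k(\alpha)=\begin{cases}d-\frac12&\text{for the Jacobi--Perron map},\\ 1&\text{for the Brun map}.\end{cases}
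\]
It is real-analytic wherever $k(\alpha)\notin\mathbb Z$, and it is not differentiable wherever $k(\alpha)\in\{1,\dots,d-1\}$. In particular, for the Brun map it has exactly $d-2$ corners in $(\alpha_0,\infty)$.
\end{thm}

\begin{thm}\label{thm means}
Let $\alpha_r:=\mu_{\max}(a_1^r)$. This number is finite if and only if $r<1$ (Jacobi--Perron) or $r<d$ (Brun). We have $b_r=d$ on $[\alpha_r,\infty)$. On $(1,\alpha_r)$ the function $b_r$ is continuous, strictly increasing and smaller than $d$, and it is real-analytic exactly at the points where its value is not an integer.
\end{thm}

Theorems \ref{thm formula}--\ref{thm flat} apply in the same way to digit frequencies, and to $\phi=-\log x_1$, whose averages give the growth rate of the denominators.

\subsection{Outline of the paper}
Section \ref{sec prelim} collects consequences of (R1)--(R4). Section \ref{sec thermo} constructs the Gibbs measures and proves the regularity of the pressure. Section \ref{sec multi} proves the theorems above. Appendix \ref{app dim} computes the dimension of the Gibbs measures, and Appendix \ref{app alg} checks the hypotheses for the two algorithms.

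\textbf{Notations.} We write $A\ll B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$. We put $\mu(\zeta):=\int\zeta\,d\mu$ and $x^+:=\max\{x,0\}$. The action of a matrix on an exterior power is denoted by the same letter as the matrix.

\section{Preliminary}\label{sec prelim}
By (R2), the first coordinate of $M_w\hat x$ is comparable to $\|M_w\|$, and $\|M_{ww'}\|\asymp\|M_w\|\|M_{w'}\|$. For $x,y\in\overline\Delta_{v^+(w)}$ a direct computation gives
\begin{equation}\label{eq linear}
g_w(y)-g_w(x)=c\,Dg_w(x)(y-x),\qquad |g_w(y)-g_w(x)|\asymp\frac{|M_w(\hat x\wedge\hat y)|}{\|M_w\|^2},
\end{equation}
where $c\asymp1$ is the ratio of the first coordinates of $M_w\hat x$ and $M_w\hat y$. The vectors $\hat x\wedge\hat y$ span $\bigwedge^2\R^{d+1}$. So the Lipschitz constant of $g_w$ and $\diam\Delta(w)$ are both comparable to $\rho_1(w)$. By (R3), the functions $\zeta_w$ are uniformly H\"older for each $\zeta\in\Hol$, and for $s<s'$ we have
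\begin{equation}\label{eq decrease}
P(s',\zeta)\leq P(s,\zeta)-\epsilon_0(s'-s),\qquad \Phi^{s'}(a)\|M_a\|^{\epsilon_0(s'-s)}\ll\Phi^s(a).
\end{equation}
The volume of $\Delta(w)$ is comparable to $\|M_w\|^{-d-1}=\Phi^d(w)$. Hence (R1) gives $P(d,0)\leq0$ and $\sum_a\|M_a\|^{-d-1}<\infty$.

\begin{lemma}\label{lem cover}
Let $0<s\leq d$. For all sufficiently long words $w$, the set $\Delta(w)$ is covered by sets $U_i$ with $\diam U_i\ll\rho_1(w)$ and $\sum_i(\diam U_i)^s\ll\Phi^s(w)$.
\end{lemma}
\begin{proof}
In the basis of left singular vectors of $M_w$, the coordinate of index $j$ of the unit vector $M_w\hat x/|M_w\hat x|$ is $O(\rho_j(w))$. For long $w$, the coordinate of index $0$ is, up to sign, a Lipschitz function of the others. If $k<s\leq k+1$, cover the box containing the other coordinates by $O(\rho_1\cdots\rho_k/\rho_{k+1}^k)$ cubes of side $\rho_{k+1}$.
\end{proof}

\begin{lemma}\label{lem words}
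\begin{itemize}
\item[(a)] There are a finite set $E$ of words and $c>0$ with the following property. Let $v,v'\in V$. For $1\leq l\leq d$ let $y_l$ be a unit vector in an exterior power of $\R^{d+1}$, and let $B_l$ be a linear functional of norm one on that power. Then some $e\in E$ leads from $v$ to $v'$ and satisfies $|B_l(M_ey_l)|\geq c$ for all $l$.
\item[(b)] There is a loop $w_*$ at $v_0$ such that the eigenvalues of $M_{w_*}$ have distinct moduli.
\item[(c)] There is a word $w_\circ$ with $\overline{\Delta(w_\circ)}\subset\Delta_{v_0}$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $\mathrm{SL}_{d+1}(\R)$ is an irreducible variety and acts irreducibly on each exterior power. Fix paths $e'$ from $v$ to $v_0$ and $e''$ from $v_0$ to $v'$. The conditions $B_l(M_{e'}MM_{e''}y_l)\neq0$ define a non-empty Zariski open set of $M\in \mathrm{SL}_{d+1}(\R)$. By (R4) it contains the matrix of a loop. Compactness of the set of data $(y_l,B_l)$ now gives (a).

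Every Zariski dense subsemigroup of $\mathrm{SL}_{d+1}(\R)$ contains a matrix whose eigenvalues have distinct moduli \cite[Chapter 6]{BQ}. This gives (b). By (R4), some loop $w$ at $v_0$ moves $x_{w_*}$ off the finitely many hyperplanes bounding $\Delta_{v_0}$. For (c), take $w_\circ=ww_*^n$ with $n$ large.
\end{proof}

We call $F\subset\A$ \emph{large} if it contains all letters of the words in Lemma \ref{lem words}. Condition (R4) will be used only through this lemma. Thus the results of Section \ref{sec thermo} also hold for the subsystem on any large alphabet $F$. Its pressure is denoted by $P_F$.

Let $\Sigma\subset\A^{\mathbb Z}$ be the space of two-sided infinite paths, with left shift $T$. Put $\omega_{[m,n)}:=\omega_m\cdots\omega_{n-1}$ and $[w]:=\{\omega:\omega_{[0,|w|)}=w\}$. We call $(\omega_n)_{n<0}$ the past and $(\omega_n)_{n\ge0}$ the future. Let $x_m(\omega)$ be the single point of $\bigcap_n\overline{\Delta(\omega_{[m,n)})}$. If $w_\circ$ occurs infinitely often in the future, then $x_0(\omega)$ lies in $\Lambda$ and the future is its itinerary. So we may identify fully supported ergodic measures on $\Sigma$ with measures on $\Lambda$. Conversely, every invariant measure on $\Lambda$ lifts to $\Sigma$.

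An ergodic measure $\nu$ has finite Lyapunov exponents if and only if $\log\|M_{\omega_0}\|$ is integrable. In that case the entropy of $\omega_0$ is finite, because $\sum_a\|M_a\|^{-d-1}<\infty$. With $\chi_0:=0$, we have almost everywhere
\[
-\frac1n\log\Phi^s(\omega_{[0,n)})\longrightarrow\lambda_\nu(s):=\sum_{j=0}^{d-1}\bigl(\chi_{j+1}(\nu)-\chi_j(\nu)\bigr)(s-j)^+ .
\]
If $h(\nu)<\lambda_\nu(s)$, the Shannon--McMillan--Breiman theorem shows that $\Phi^s(\omega_{[0,n)})\leq e^{-cn}\nu[\omega_{[0,n)}]$ for some $c>0$, almost every $\omega$ and all large $n$. Lemma \ref{lem cover} then gives $\dim_H\nu\leq s$. Therefore
\begin{equation}\label{eq upper}
\lambda_\nu(\dim_H\nu)\leq h(\nu).
\end{equation}

\section{Thermodynamic formalism}\label{sec thermo}
\subsection{Gibbs measures}
Put $N_j:=\sigma_0\cdots\sigma_j$. This is the norm of $M_w$ on $\bigwedge^{j+1}\R^{d+1}$, and $N_d=1$. For $\zeta\in\Hol$, $\theta_0\in\R$ and $\theta_1,\dots,\theta_{d-1}\geq0$ we consider the weight
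\[
W(w):=e^{\sup\zeta_w}\prod_{j=0}^{d-1}N_j(w)^{\theta_j},\qquad Z_n:=\sum_{|w|=n}W(w).
\]
Since $\Phi^s=N_0^{-1-s}N_k^{k+1-s}N_{k+1}^{s-k}$ for $s\in[k,k+1]$, the weights defining $P(s,\zeta)$ are of this form. By (R2) we have $W(ww')\ll W(w)W(w')$. If $Z_1<\infty$, it follows that $P:=\lim\frac1n\log Z_n$ exists and $e^{nP}\ll Z_n$. If $Z_1=\infty$, then all $Z_n$ are infinite and $P=\infty$.

Let $\mathcal J:=\{1\leq j<d:\theta_j>0\}$. Let $\ZZ$ be the disjoint union of the compact spaces
\[
\ZZ_v:=\overline\Delta_v\times\prod_{j\in\mathcal J}\mathrm P\Bigl({\textstyle\bigwedge^{j+1}}\R^{d+1}\Bigr)\qquad(v\in V).
\]
We write $z=(x,(y_j))$ with unit vectors $y_j$, and set $y_0:=\hat x/|\hat x|$. The distance $|z-z'|$ on $\ZZ_v$ is the maximum of $|x-x'|$ and the numbers $|y_j\wedge y_j'|$, $j\in\mathcal J$. For $z\in\ZZ_{v^+(w)}$ define
\[
wz:=\bigl(g_w(x),(M_wy_j)\bigr),\qquad J_w(z):=e^{\zeta_w(x)}\prod_{j\in\mathcal J\cup\{0\}}|M_wy_j|^{\theta_j},
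\]
and put $J_w:=0$ on the other components. Then $J_{ww'}(z)=J_w(w'z)J_{w'}(z)$ and $J_w\ll W(w)$. Apply Lemma \ref{lem words}(a) to the functionals given by the top right singular vectors of $M_w$ in the exterior powers. For every $w$ and $z$ we obtain $e\in E$ such that
\begin{equation}\label{eq buffer}
W(w)\ll J_w(ez).
\end{equation}

In particular, $W(w)W(w')\ll\max_{e\in E}W(wew')$. Let $K$ bound the lengths of the words in $E$. Joining $m$ words of length $n$ in this way gives a word of length between $nm$ and $(n+K)m$, and each word arises at most $K^m$ times. Letting $m\to\infty$, we get
\[
Z_n\ll e^{nP}\max\{1,e^{KP}\},
\]
with the same constant for all large alphabets. Thus $Z_n\asymp e^{nP}$ if $Z_1<\infty$, and in all cases
\begin{equation}\label{eq approx}
P=\sup\{P_F:F\text{ is large and finite}\}.
\end{equation}

Choose $0<\eta\leq1$ not exceeding the H\"older exponent of $\zeta$, with $2\eta\leq\theta_j$ for $j\in\mathcal J$. Let $[\,\cdot\,]_\eta$ be the H\"older seminorm on $\ZZ$, and let $\kappa(w):=\max_{j\in\mathcal J\cup\{0\}}\sigma_{j+1}(w)/\sigma_j(w)$.

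\begin{lemma}\label{lem LY}
For all words $w$ and all $G\in C^\eta(\ZZ)$,
\[
\bigl[z\mapsto J_w(z)G(wz)\bigr]_\eta\ll W(w)\bigl(\|G\|_\infty+\kappa(w)^\eta[G]_\eta\bigr).
\]
The same holds, locally uniformly, for complex $\theta_j$ and $\zeta$, with $W$ and $\eta$ defined by their real parts.
\end{lemma}
\begin{proof}
The functions $n_j(z):=|M_wy_j|/N_j(w)$ take values in $(0,1]$ and are uniformly Lipschitz, and $n_0$ is bounded below by (R2). Hence $[J_w]_\eta\ll W(w)$. It remains to estimate $|J_w(z)||G(wz)-G(wz')|$.

If $n_j(z)\geq2n_j(z')$ for some $j\in\mathcal J$, then $n_j(z)\ll|z-z'|$. In this case $|J_w(z)|\ll W(w)|z-z'|^\eta$, which suffices. Otherwise the components of index $j$ of $wz$ and $wz'$ are at distance at most
\[
\frac{\sigma_{j+1}(w)}{\sigma_j(w)}\frac{|y_j\wedge y_j'|}{n_j(z)n_j(z')}\leq\frac{2\kappa(w)|z-z'|}{n_j(z)^2}.
\]
We conclude from $|J_w(z)|\ll W(w)n_j(z)^{2\eta}$ and the fact that $g_w$ has Lipschitz constant $O(\kappa(w))$.
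\end{proof}

\begin{prop}\label{prop gibbs}
Assume that $Z_1<\infty$. There is an ergodic measure $\mu$ on $\Sigma$ with
\begin{equation}\label{eq gibbs}
\mu[w]\asymp W(w)e^{-|w|P}.
\end{equation}
Moreover, $\sum_{|w|=n}\mu[w]\kappa(w)^\eta\ll e^{-cn}$ for some $c>0$. In particular, if $\mu$ has finite exponents, then $\chi_j(\mu)<\chi_{j+1}(\mu)$ for all $j\in\mathcal J$.
\end{prop}
\begin{proof}
Define $\LL G(z):=\sum_{a}J_a(z)G(az)$. By Lemma \ref{lem LY}, the operators $e^{-nP}\LL^n$ are uniformly bounded on $C^\eta(\ZZ)$. By \eqref{eq buffer}, $Z_n\ll\sum_{k\leq K}\LL^{n+k}1$. So a subsequence of the Ces\`aro means of $e^{-nP}\LL^n1$ converges uniformly to a strictly positive $u\in C^\eta(\ZZ)$ with $\LL u=e^Pu$. Put
\[
p_w(z):=e^{-|w|P}J_w(z)u(wz)/u(z).
\]
The Markov chain which moves from $z$ to $az$ with probability $p_a(z)$ is a Feller chain on a compact space. Let $\mathfrak m$ be an extremal stationary measure. We index the stationary chain backwards, so that $z_{n-1}=\omega_{n-1}z_n$. The law $\mu$ of $(\omega_n)_{n\in\mathbb Z}$ is ergodic and $\mu[w]=\int p_w\,d\mathfrak m$. This gives the upper bound in \eqref{eq gibbs}. The lower bound follows from $\#E\cdot\mu[w]\geq\int\sum_{e\in E}p_{we}\,d\mathfrak m$ and \eqref{eq buffer}.

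Let $j\in\mathcal J$. Since $\sigma_{j+1}/\sigma_j=N_{j-1}N_{j+1}/N_j^2$, the weight $W':=W\cdot(\sigma_{j+1}/\sigma_j)^\eta\leq W$ is again of the form considered. Let $P'\leq P$ be its pressure and $\mu'$ its measure. If $P'=P$, then $\mu'\leq C\mu$, so $\mu'=\mu$ by ergodicity. Then \eqref{eq gibbs} shows that $\sigma_{j+1}/\sigma_j$ is bounded below, which fails along the powers of $w_*$. Hence $P'<P$. Together with (R3), which covers $j=0$, this proves the second assertion. The third follows by Jensen's inequality.
\end{proof}

We call $\mu$ the Gibbs measure of $W$. We write $\mu_{s,\zeta}$ for it when $W=\Phi^se^{\sup\zeta_w}$.

\begin{prop}\label{prop equilibrium}
Let $P(s,\zeta)<\infty$. Let $\nu$ be ergodic with finite exponents and $\nu(|\zeta|)<\infty$. Then $h(\nu)-\lambda_\nu(s)+\nu(\zeta)\leq P(s,\zeta)$, with equality if and only if $\nu=\mu_{s,\zeta}$.
\end{prop}
\begin{proof}
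Let $D$ be the right side minus the left side, and let
\[
D_n:=\sum_{|w|=n}\nu[w]\log(\nu[w]/\mu_{s,\zeta}[w])\geq0.
\]
By \eqref{eq gibbs}, $D_n/n\to D$. So $D\geq0$, and $D=0$ if $\nu=\mu_{s,\zeta}$. Subadditivity of the entropy and of $\log W+C$ gives $D_n\leq nD+O(1)$. If $D=0$, the relative entropies $D_n$ are bounded. Then $\nu$ is absolutely continuous with respect to $\mu_{s,\zeta}$ on the future, and ergodicity gives $\nu=\mu_{s,\zeta}$.
\end{proof}

The next statement is proved in Appendix \ref{app dim}.

\begin{prop}\label{prop dimension}
If a Gibbs measure $\mu$ has finite exponents, then $\lambda_\mu(\dim_H\mu)=h(\mu)$.
\end{prop}

\subsection{Regularity of the pressure}
Let $\mathcal N$ be the set of $(s,q,r)\in(0,d]\times\R^2$ which have a relative neighborhood on which $P(s,q\phi+r\psi)$ is finite. For a finite alphabet we also allow $s=0$.

\begin{prop}\label{prop first order}
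Let $(s,q,r)\in\mathcal N$, $\zeta:=q\phi+r\psi$ and $\mu:=\mu_{s,\zeta}$. Then $\mu$ has finite exponents and integrates $\phi$ and $\psi$. If $(s',q',r')$ is at distance $\tau\to0$ from $(s,q,r)$, and $\zeta':=q'\phi+r'\psi$, then
\[
P(s',\zeta')=h(\mu)-\lambda_\mu(s')+\mu(\zeta')+o(\tau).
\]
In particular, the pressure is continuous on $\mathcal N$, also at integer values of $s$.
\end{prop}
\begin{proof}
Let $\Upsilon\in\Hol$ be equal to $\log(2\|M_a\|)+\sup|\phi_a|+\sup\psi_a$ on $\Delta(a)$. By \eqref{eq decrease} and the definition of $\mathcal N$, we have $P(s,\zeta+\epsilon\Upsilon)<\infty$ for small $\epsilon>0$. With \eqref{eq gibbs} this gives the integrability. The inequality ``$\geq$'' follows from Proposition \ref{prop equilibrium}.

Let $W'$ be the weight of $(s',\zeta')$. Put $X_n:=\log(W'/W)(\omega_{[0,n)})$ and $D:=\lambda_\mu(s)-\lambda_\mu(s')+\mu(\zeta'-\zeta)$. By submultiplicativity and \eqref{eq gibbs}, there is $C$ independent of $n$ and $\tau$ with
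\[
P(s',\zeta')-P(s,\zeta)-D\leq\frac1n\log\Bigl(C\int e^{X_n-nD}\,d\mu\Bigr).
\]
Fix $A>0$ and take $n=\lfloor A/\tau\rfloor$. By the ergodic theorems, $X_n-nD\to0$ in probability as $\tau\to0$. Since $|X_n|\leq C'\tau S_n\Upsilon$, we have
\[
\int e^{2X_n}\,d\mu\ll\exp\bigl(n\bigl(P(s,\zeta+2C'\tau\Upsilon)-P(s,\zeta)\bigr)\bigr).
\]
This is bounded, by convexity of the pressure in $\zeta$. Hence $\int e^{X_n-nD}d\mu\to1$. So the upper limit of $(P(s',\zeta')-P(s,\zeta)-D)/\tau$ is at most $(\log C)/A$. Let $A\to\infty$.
\end{proof}

\begin{thm}\label{thm analytic}
The function $P(s,q\phi+r\psi)$ is real-analytic near every $(s,q,r)\in\mathcal N$ with $s\notin\mathbb Z$. At such a point, its second derivative in the direction $\phi-\alpha\psi$ is positive for every $\alpha\in\I$.
\end{thm}
\begin{proof}
Lemma \ref{lem LY} and Proposition \ref{prop gibbs} give
\[
\|\LL^nG\|_{C^\eta}\ll e^{n(P-c)}\|G\|_{C^\eta}+e^{nP}\|G\|_\infty .
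\]
The unit ball of $C^\eta(\ZZ)$ is compact in the uniform norm. By Hennion's theorem \cite{He}, these two facts imply that the essential spectral radius of $\LL$ is at most $e^{P-c}$.

We show that the eigenvalue $e^P$ is simple. Let $\LL G=e^PG$ with $G$ real. The sets on which $G/u$ is maximal and minimal are closed and invariant under all maps $z\mapsto az$. By Lemma \ref{lem words}(b), the word $w_*$ has an attracting fixed point $z_*\in\ZZ$. Its basin in $\ZZ_{v_0}$ is defined by the non-vanishing of one linear functional for each $j\in\mathcal J$. By Lemma \ref{lem words}(a), both sets meet this basin, so both contain $z_*$. Thus $G/u$ is constant. There is no Jordan block, since $e^{-nP}\LL^n$ is bounded.

As $s\notin\mathbb Z$, the set $\mathcal J$ and the exponent $\eta$ can be kept fixed near $(s,q,r)$. By Lemma \ref{lem LY}, the series defining $\LL$ converges in operator norm, uniformly on a complex neighborhood of $(s,q,r)$. So $\LL$ is holomorphic in the parameters, and so are its isolated simple eigenvalue and a corresponding eigenfunction $u$. For real parameters, $e^P$ is an eigenvalue and varies continuously. It therefore coincides with this analytic branch.

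Let dots denote derivatives in the direction $\phi-\alpha\psi$. Differentiate $\sum_ap_a(z)=1$ twice and integrate against the stationary measure $\mathfrak m$. The second derivatives of $\log u$ cancel, and we get
\[
\ddot P=\int\sum_ap_a(z)\Bigl(\phi_a(x)-\alpha\psi_a(x)-\dot P+\frac{\dot u}{u}(az)-\frac{\dot u}{u}(z)\Bigr)^2d\mathfrak m(z).
\]
The support of $\mathfrak m$ is invariant under all $z\mapsto az$ and meets every $\ZZ_v$. So $\ddot P=0$ would imply that $\phi_w-\alpha\psi_w-|w|\dot P$ is bounded over all words. This is impossible, because $\phi-\alpha\psi$ has periodic averages of both signs.
\end{proof}

\section{Multifractal analysis}\label{sec multi}
Let $\alpha\in\I$. Put $p_\alpha(s,q):=P(s,q(\phi-\alpha\psi))$, define $p_{\alpha,F}$ likewise, and let
\[
\beta(\alpha):=\inf\{s\in[0,d]:\textstyle\inf_qp_\alpha(s,q)\leq0\}.
\]
There are two loops on which $\phi-\alpha\psi$ has periodic averages of opposite signs. We only use large alphabets $F$ containing their letters. Then, locally uniformly in $\alpha$,
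\begin{equation}\label{eq coercive}
p_\alpha(s,q)\geq p_{\alpha,F}(s,q)\geq c|q|-C .
\end{equation}
By \eqref{eq approx}, $p_\alpha$ is lower semicontinuous.

\subsection{Conditional variational principle}
\begin{lemma}\label{lem upper}
We have $\delta=\inf\{s:P(s,0)\leq0\}$. If $s>0$ and $P(s,q(\phi-\alpha\psi)+\epsilon\psi)<0$ for some $q\in\R$ and $\epsilon>0$, then $b(\alpha)\leq s$.
\end{lemma}
\begin{proof}
Suppose that $P(s,\zeta)<0$. Then the sum of $\Phi^s(w)$ over all words with $\sup\zeta_w\geq0$ converges. By Lemma \ref{lem cover}, the set of $x\in\Lambda$ with $S_n\zeta(x)\geq0$ for all large $n$ has dimension at most $s$. This gives the second assertion and, with $\zeta=0$, the upper bound for $\delta$. If $P(s,0)>0$, then $P_F(s,0)>0$ for some finite $F$. By Propositions \ref{prop equilibrium} and \ref{prop dimension}, the corresponding Gibbs measure has dimension greater than $s$.
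\end{proof}

\begin{lemma}\label{lem lower}
We have $b(\alpha)\geq\sup_{\mu\in M_\alpha(f)}\dim_H\mu\geq\beta(\alpha)>0$. The function $\beta$ is lower semicontinuous on $\I$.
\end{lemma}
\begin{proof}
The first inequality is the ergodic theorem. Let $F$ be finite, let $q$ minimize $p_{\alpha,F}(s,\cdot)$, and let $\mu$ be the Gibbs measure on $F$ for these parameters. By Proposition \ref{prop first order},
\begin{equation}\label{eq minimum}
\mu\in M_\alpha(f)\qquad\text{and}\qquad h(\mu)-\lambda_\mu(s)=\min_qp_{\alpha,F}(s,q).
\end{equation}
Let $s<\beta(\alpha)$. By \eqref{eq approx} and \eqref{eq coercive}, the compact sets $\{q:p_{\alpha,F}(s,q)\leq0\}$ decrease to the empty set. So the minimum in \eqref{eq minimum} is positive for some $F$, and Proposition \ref{prop dimension} gives $\dim_H\mu>s$. This minimum is continuous in $(s,\alpha)$, which gives the lower semicontinuity.

Finally take $s=0$. The ergodic measure $\mu$ has two distinct periodic orbits in its support, so it has no atoms. Hence $\max_{|w|=n}\mu[w]\to0$. The convergence is exponential, because $\mu[ww']\ll\mu[w]\mu[w']$. Thus $h(\mu)>0$, and the minimum in \eqref{eq minimum} is positive for all small $s$. Therefore $\beta(\alpha)>0$.
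\end{proof}

We call $(s,q,\alpha)$ \emph{critical} if $0<s<\delta$, $q\neq0$, $(s,q,-q\alpha)\in\mathcal N$ and $p_\alpha(s,q)=0=\min p_\alpha(s,\cdot)$.

\begin{lemma}\label{lem critical}
If $(s,q,\alpha)$ is critical, then $b(\alpha)=\beta(\alpha)=s$. If $\alpha$ satisfies (O) and $\beta(\alpha)<\delta$, then $(\beta(\alpha),q,\alpha)$ is critical for some $q$.
\end{lemma}
\begin{proof}
Let $(s,q,\alpha)$ be critical. By \eqref{eq decrease}, $\beta(\alpha)=s$ and $p_\alpha(s',q)<0$ for $s'>s$. Continuity of the pressure on $\mathcal N$ and Lemma \ref{lem upper} give $b(\alpha)\leq s$. Lemma \ref{lem lower} gives the reverse inequality.

Now let $s:=\beta(\alpha)<\delta$. By \eqref{eq coercive} and lower semicontinuity, $p_\alpha(s,\cdot)$ has a minimizer $q$, and $p_\alpha(s,q)\leq0$. Since $P(s,0)>0$, we have $q\neq0$. So (O) gives $(s,q,-q\alpha)\in\mathcal N$. If $p_\alpha(s,q)$ were negative, it would remain so for slightly smaller $s$, contrary to the definition of $\beta$.
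\end{proof}

\begin{proof}[Proof of Theorem \ref{thm formula}]
By Lemma \ref{lem lower} it suffices to show that $b(\alpha)\leq\beta(\alpha)$. We may assume that $\beta(\alpha)<\delta$. Under (O) we apply Lemma \ref{lem critical}. If $\psi$ is bounded and $s>\beta(\alpha)$, then \eqref{eq decrease} gives $q$ with $p_\alpha(s,q)<0$, and Lemma \ref{lem upper} applies with small $\epsilon$.
\end{proof}

\subsection{Analyticity and corners}
\begin{proof}[Proof of Theorem \ref{thm main}]
Let $(s,q,\alpha)$ be critical, with $s=b(\alpha)$, and let $\mu$ be its Gibbs measure. By Proposition \ref{prop first order}, $\mu\in M_\alpha(f)$ and $h(\mu)=\lambda_\mu(s)$. So $\dim_H\mu=s$ by Proposition \ref{prop dimension}. If $\nu\in M_\alpha(f)$ has dimension $s$, then \eqref{eq upper} gives
\[
h(\nu)-\lambda_\nu(s)+q\nu(\phi-\alpha\psi)\geq0=p_\alpha(s,q).
\]
Hence $\nu=\mu$ by Proposition \ref{prop equilibrium}. This proves (B1).

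The minimizer $q$ is unique. Indeed, by Proposition \ref{prop equilibrium} a second minimizer $q'$ would have the same Gibbs measure. Then \eqref{eq gibbs} would make $(q-q')(\phi_w-\alpha\psi_w)$ bounded, contrary to $\alpha\in\I$. By continuity and convexity in $q$, for $(s',\alpha')$ near $(s,\alpha)$ the minimizers of $p_{\alpha'}(s',\cdot)$ are near $q$, and the minimum is continuous in $(s',\alpha')$. By \eqref{eq decrease} it is strictly decreasing in $s'$. So for every small $\epsilon\in\R$ there is a critical triple $(s_\epsilon,q_\epsilon,\alpha+\epsilon)$, and $(s_\epsilon,q_\epsilon)\to(s,q)$ as $\epsilon\to0$. By Lemma \ref{lem critical}, $b(\alpha+\epsilon)=s_\epsilon$.

Propositions \ref{prop equilibrium} and \ref{prop first order} give, respectively,
\begin{align*}
0&=p_{\alpha+\epsilon}(s_\epsilon,q_\epsilon)\geq\lambda_\mu(s)-\lambda_\mu(s_\epsilon)-q_\epsilon\epsilon\mu(\psi),\\
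0&\leq p_{\alpha+\epsilon}(s_\epsilon,q)=\lambda_\mu(s)-\lambda_\mu(s_\epsilon)-q\epsilon\mu(\psi)+o(|\epsilon|+|s_\epsilon-s|).
\end{align*}
Since $\lambda_\mu$ is bi-Lipschitz, we conclude that
\begin{equation}\label{eq slope}
\lambda_\mu(b(\alpha+\epsilon))-\lambda_\mu(b(\alpha))=-q\mu(\psi)\epsilon+o(\epsilon).
\end{equation}
So the one-sided derivatives of $b$ at $\alpha$ exist and have the sign of $-q\neq0$.

If $s=k$ is an integer, then $1\leq k<d$ and these derivatives are $-q\mu(\psi)/\chi_k(\mu)$ and $-q\mu(\psi)/\chi_{k+1}(\mu)$. The weight $\Phi^k$ has $\theta_k=1$, so Proposition \ref{prop gibbs} gives $\chi_k(\mu)<\chi_{k+1}(\mu)$. This proves (B3).

If $s\notin\mathbb Z$, the critical triples near $(s,q,\alpha)$ solve the analytic system $p_\alpha=\partial_qp_\alpha=0$. Its Jacobian determinant in $(s,q)$ is $\partial_sp_\alpha\cdot\partial_q^2p_\alpha$, which is non-zero by \eqref{eq decrease} and Theorem \ref{thm analytic}. The implicit function theorem gives (B2).
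\end{proof}

\subsection{The flat part}
\begin{proof}[Proof of Theorem \ref{thm flat}]
By Proposition \ref{prop first order}, applied to constant potentials, $P(\cdot,0)$ is continuous near $\delta$. So $P(\delta,0)=0$. The measure $\mu_{\max}:=\mu_{\delta,0}$ has finite exponents. As in (B1), it is the only such ergodic measure of dimension $\delta$.

Let $\alpha<\alpha_0$. Choose $K$ such that $\phi^K:=\min\{\phi,K\}$ satisfies $\mu_{\max}(\phi^K)>\alpha$. By Proposition \ref{prop first order}, there are $q<0$ and $s<\delta$ with $p_\alpha(s,q)\leq P(s,q(\phi^K-\alpha))<0$. Hence $b(\alpha)<\delta$. If $\mathfrak R<\infty$, then $(\delta,0,0)\in\mathcal N$ by \eqref{eq decrease}. So $\alpha_0<\infty$, and the same argument with $q>0$ and no truncation gives $b(\alpha)<\delta$ for $\alpha>\alpha_0$.

If $\mathfrak R=\infty$, then $p_\alpha(s,q)=\infty$ for all $q>0$, since $\Phi^s(a)\geq\|M_a\|^{-d-1}$. If $\alpha_0<\infty$ and $s<\delta$, Proposition \ref{prop equilibrium} gives
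\begin{equation}\label{eq top}
p_\alpha(s,q)\geq\chi_1(\mu_{\max})(\delta-s)+q(\alpha_0-\alpha).
\end{equation}
Hence $\beta(\alpha)=\delta$ if $\alpha=\alpha_0$, and also if $\mathfrak R=\infty$ and $\alpha\geq\alpha_0$.

Now assume (O). By \eqref{eq slope}, $b$ is continuous where $b<\delta$. By lower semicontinuity it is continuous where $b=\delta$. At a critical triple we have $q(\alpha_0-\alpha)<0$. This follows from \eqref{eq top} if $\alpha_0<\infty$, and from $\mathfrak R=\infty$ otherwise. So \eqref{eq slope} gives the monotonicity.
\end{proof}

\subsection{The two algorithms}
\begin{proof}[Proof of Theorems \ref{thm khinchin} and \ref{thm means}]
Let $D:=d$ for the Jacobi--Perron map and $D:=1$ for the Brun map. By Appendix \ref{app alg}, there are $\asymp n^{D-1}$ letters with $a_1=n$, and each has $\Phi^s\asymp n^{-s-(s-d+1)^+}$. Thus $P(s,q\log a_1)$ is finite if and only if
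\[
s+(s-d+1)^+-q>D .
\]
This is an open condition, so (O) holds. For $q=0$ it reads $s>s_\infty$, where $s_\infty=d-\frac12$ or $s_\infty=1$ respectively. For $\phi=a_1^r$ the series converges for all $q<0$ and diverges for all $q>0$, so (O) holds again. There are loops with $a_1\equiv1$ and loops with $a_1$ constant and arbitrarily large. So $\I=(0,\infty)$ for $\log a_1$, and $\I=(1,\infty)$ for $a_1^r$.

The complement of $\Lambda$ in the domain lies in countably many hyperplanes. Hence $\delta=d>s_\infty$, and by \eqref{eq gibbs} the number $\mu_{\max}[w]$ is comparable to the volume of $\Delta(w)$. In particular $\mu_{\max}\{a_1=n\}\asymp n^{D-d-2}$, which gives the criterion for $\alpha_r<\infty$. We have $\mathfrak R<\infty$ for $\log a_1$ and $\mathfrak R=\infty$ for $a_1^r$.

In view of Theorems \ref{thm main} and \ref{thm flat}, it remains to find the limit of $k$. For $\alpha>\alpha_0$ the critical triple has $q>0$, so $k(\alpha)>s_\infty$. If $s>s_\infty$, choose $q>0$ with $P(s,q\log a_1)<\infty$. Then $p_\alpha(s,q)<0$ for all large $\alpha$, and so $k(\alpha)\leq s$.
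\end{proof}

\appendix
\section{The dimension of Gibbs measures}\label{app dim}
We prove Proposition \ref{prop dimension}. The first part of the argument is a version of the Ledrappier--Young formula \cite{LY,Fe}. In the second part we average local entropies over scales, as in \cite{HS}, and compare projections in several directions, as in the projection theorems of Wu \cite{Wu} and Orponen \cite{Or}. Lemma \ref{lem growth} plays the role of Hochman's inverse theorem \cite{Ho}. It derives invariance from several product structures, in the spirit of Einsiedler and Katok \cite{EK}.

In this appendix logarithms have base $2$, and $\omega$ has law $\mu$. Put $X:=x_0(\omega)$, $\chi_j:=\chi_j(\mu)$ and $\chi_{d+1}:=\infty$. We write $H$ for Shannon entropy, $I(\cdot\,;\cdot)$ for mutual information, and $[Y]_t$ for the dyadic cube of side $2^{-t}$ containing a random vector $Y$. If $Y$ and $Y'$ determine each other up to $O(2^{-t})$, then the entropies of $[Y]_t$ and $[Y']_t$ differ by $O(1)$, under any conditioning. We place the origin of the grid in $\R^d$ at a Lebesgue typical point. By Fubini's theorem, the relative position of $X$ in $[X]_t$ is then almost surely equidistributed as $t$ runs through $\mathbb N$.

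\subsection{Partial dimensions}
By (R2) and (R3), $\R\hat X$ is the top Oseledets space of the cocycle $M_{\omega_0}$. For $0\leq j\leq d$ put
\[
\hat G_j:=\Bigl\{y\in\R^{d+1}:\limsup_{n\to\infty}\frac1n\log\frac{|M_{\omega_{[-n,0)}}y|}{\|M_{\omega_{[-n,0)}}\|}<-\chi_j\Bigr\}.
\]
This is a sum of Oseledets spaces, and it depends only on the past. Identify $\R^{d+1}/\R\hat X$ with $\R^d$. Let $G_j$ be the image of $\hat G_j$, and let $F_j$ be the image of the sum of the other Oseledets spaces. The space $F_j$ depends only on the future.

We call $j$ a \emph{gap} if $\chi_j<\chi_{j+1}$. For a gap $j$ we have $\dim F_j=j$. The splitting $\R^d=F_j\oplus G_j$ is invariant under the derivative, and $D_n:=Dg_{\omega_{[-n,0)}}(X)$ satisfies
\begin{equation}\label{eq osel}
|D_ny|\geq2^{-\chi_jn-o(n)}|y|\ \text{ on }F_j,\qquad |D_ny|\leq2^{-\chi_{j+1}n+o(n)}|y|\ \text{ on }G_j.
\end{equation}
A \emph{uniform set} is a compact subset of $\Sigma$ on which the splittings are continuous and these estimates are uniform. There are uniform sets of measure arbitrarily close to one.

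Let $\xi_j$ be the $\sigma$-algebra generated by the past and the affine subspace $X+G_j$. This subspace is the projectivization of $\R\hat X+\hat G_j$. Hence $\xi_j$ increases with $j$, and $\xi_j^n:=T^{-n}\xi_j$ is generated by $\xi_j$ and $\omega_{[0,n)}$. Put
\[
H_j:=H(\omega_0\mid\xi_j),\qquad\gamma_j:=\frac{H_{j-1}-H_j}{\chi_j},\qquad\Gamma_j:=\gamma_1+\dots+\gamma_j .
\]
We have $H_0=h(\mu)$. Since $X$ determines $\omega_0$, we have $H_d=0$.

\begin{lemma}\label{lem predict}
Let $j\geq1$ be a gap and let $\epsilon>0$. There is a function $\iota\geq0$ with $\mu(\iota)\leq H_j+\epsilon$ and the following property. For all large $n$ and all $t\geq(\chi_j+\epsilon)n$, there is a probability vector $\pi_{n,t}$ on $\A$, depending only on $\omega_{[0,n)}$ and $[X]_t$, such that $-\log\pi_{n,t}(\omega_n)\leq\iota(T^n\omega)$.
\end{lemma}
\begin{proof}
Let $\pi_\omega\in\ell^1(\A)$ be the conditional law of $\omega_0$ given $\xi_j$. Let $\mathcal K$ be a uniform set on which $\pi_\omega$ is continuous and $\pi_\omega(\omega_0)$ is bounded below. Suppose that $\omega,\omega'\in\mathcal K$ agree on $[-n,0)$, and that $|x_{-n}(\omega)-x_{-n}(\omega')|\ll2^{-(\chi_j+\epsilon)n}$. By \eqref{eq linear} and \eqref{eq osel}, the $F_j(\omega)$-component of $x_0(\omega')-x_0(\omega)$ is $o(1)$ as $n\to\infty$. Any limit of such pairs therefore has a common past and a common subspace $X+G_j$. By compactness, $\|\pi_\omega-\pi_{\omega'}\|=o(1)$ uniformly.

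For each value of $(\omega_{[0,n)},[X]_t)$, choose a sequence $\omega'$ with this value, and with $T^n\omega'\in\mathcal K$ if possible. For small $\epsilon'>0$ put $\pi_{n,t}(a):=(1-\epsilon')\pi_{T^n\omega'}(a)+\epsilon'\mu[a]$. For large $n$ the required bound holds with
\[
\iota:=-\log\bigl((1-\epsilon')^2\pi_\omega(\omega_0)\bigr)\ \text{ on }\mathcal K,\qquad \iota:=-\log(\epsilon'\mu[\omega_0])\ \text{ elsewhere}.
\]
Choose first $\epsilon'$ and then $\mathcal K$, using $H(\omega_0)<\infty$.
\end{proof}

\begin{lemma}\label{lem LYformula}
We have $\dim_H\mu\geq\Gamma_d$ and $H([X]_t)=\Gamma_dt+o(t)$. If $j<d$ is a gap, then uniformly for $0\le n=O(t)$,
\[
H([X]_t\mid\xi_j^n)=\sum_{i>j}\gamma_i(t-\chi_in)^++o(t).
\]
\end{lemma}
\begin{proof}
The blocks $B_i:=\{k\in\mathbb Z:t/\chi_{i+1}\leq k<t/\chi_i\}$, $1\leq i\leq d$, partition $[0,N)$, where $N:=\lceil t/\chi_1\rceil$. The block $B_i$ is empty unless $i$ is a gap. Lemma \ref{lem predict} for the index $i$ applies at all but $O(\epsilon t)$ times in $B_i$. At the remaining times we use the probability vector $(\mu[a])_a$.

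For each cube $Q$ of level $t$, multiplying these vectors gives a probability $\pi(\cdot\mid Q)$ on $\A^N$. By the ergodic theorem, almost surely for all large $t$,
\[
-\log\pi(\omega_{[0,N)}\mid[X]_t)\leq\sum_i\#B_i\,H_i+O(\epsilon t).
\]
The pairs $(w,Q)$ with $\mu[w]\leq2^{-\epsilon t}\mu(Q)\pi(w\mid Q)$ occur as $(\omega_{[0,N)},[X]_t)$ with total probability at most $2^{-\epsilon t}$. By the Borel--Cantelli lemma and the Shannon--McMillan--Breiman theorem, almost surely for all large $t$,
\[
-\log\mu([X]_t)\geq\sum_i\#B_i\,(H_0-H_i)-O(\epsilon t)=\Gamma_dt-O(\epsilon t).
\]
Hence $\dim_H\mu\geq\Gamma_d$.

If $i$ is a gap and $t/\chi_{i+1}\leq k=O(t)$, then
\begin{equation}\label{eq small}
H([X]_t\mid\xi_i^k)=o(t).
\end{equation}
Indeed, by \eqref{eq linear} and \eqref{eq osel}, with probability $1-o(1)$ the $\sigma$-algebra $\xi_i^k$ locates $X$ within $2^{-t+o(t)}$. Now let $i>j$, and suppose that $B:=B_i\cap[n,\infty)$ is non-empty, with least element $k$. Since $H(\omega_B\mid\xi_i^k)=\#B\,H_i$, \eqref{eq small} gives the lower bound in
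\[
H(\omega_B\mid\xi_j^k,[X]_t)=\#B\,H_i+o(t).
\]
Lemma \ref{lem predict} gives the upper bound. Put $m:=\max\{n,\lceil t/\chi_{j+1}\rceil\}$. By \eqref{eq small} and the chain rule,
\begin{align*}
H([X]_t\mid\xi_j^n)&=I\bigl([X]_t;\omega_{[n,m)}\mid\xi_j^n\bigr)+o(t)\\
&=\sum_{i>j}\#\bigl(B_i\cap[n,\infty)\bigr)(H_j-H_i)+o(t).
\end{align*}
Summation by parts gives the stated formula.

Finally, $\omega_{[0,Ct)}$ determines $[X]_t$ up to boundedly many choices, and its mutual information with the past is $o(t)$. So $H([X]_t)=H([X]_t\mid\xi_0)+o(t)$.
\end{proof}

We will prove the following.

\begin{prop}\label{prop dichotomy}
If $0<j<d$ is a gap and $H_j>0$, then $\Gamma_j\geq j$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop dimension}]
If $H_j=0$, then $\Gamma_j=\Gamma_d$. So $\Gamma_d-\Gamma_j\leq(\Gamma_d-j)^+$ for every gap $j<d$. Hence
\[
h(\mu)=\sum_i\gamma_i\chi_i=\sum_{j=0}^{d-1}(\chi_{j+1}-\chi_j)(\Gamma_d-\Gamma_j)\leq\lambda_\mu(\Gamma_d)\leq\lambda_\mu(\dim_H\mu).
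\]
The reverse inequality is \eqref{eq upper}.
\end{proof}

\subsection{Three lemmas}
Fix $j$ as in Proposition \ref{prop dichotomy}.

\begin{lemma}\label{lem transversal}
For almost every future the following holds. For every $j$-dimensional subspace $S\subset\R^d$, the conditional probability that $G_j\cap S=0$ is positive.
\end{lemma}
\begin{proof}
Let $\mu^-$ be the law of the past. Let $\mu_z$ be its law when the chain of Proposition \ref{prop gibbs} starts at $z_0=z$. The conditional law of the past given the future is a mixture of measures $\mu_z$. By \eqref{eq gibbs}, $\mu_z\leq C\mu^-$. By martingale convergence, its density is $\lim_np_{w_n}(z)/\mu[w_n]$, where $w_n:=\omega_{[-n,0)}$.

Fix $z$ and a subspace $\hat S\subset\R^{d+1}$ of dimension $j+1$. For $\mu^-$-almost every past and every $n$, Lemma \ref{lem words}(a) gives one $e\in E$ which satisfies both $W(w_n)\ll J_{w_n}(ez)$ and $\hat G_j\cap M_e\hat S=0$. Some $e$ works for infinitely many $n$, and for this $e$ the density of $\mu_{ez}$ is positive at the given past. Therefore $\mu_{ez}(\hat G_j\cap M_e\hat S=0)>0$ for some $e$. Appending $e$ to a past replaces $\hat G_j$ by $M_e^{-1}\hat G_j$. Since $p_e(z)>0$, we get $\mu_z(\hat G_j\cap\hat S=0)>0$. Take for $\hat S$ the preimage of $S$ in $\R^{d+1}$.
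\end{proof}

We call a probability measure \emph{$(K,u)$-spread} if its support has diameter at most $K2^{-u}$ and every set of diameter at most $2^{-u}/K$ has measure at most $1-1/K$. Let $\tau_u$ be the least $m\geq0$ for which the conditional law of $X$ given $\xi_j^m$ is $(K,u)$-spread. This is a stopping time, possibly infinite.

\begin{lemma}\label{lem spread}
For every $\epsilon>0$ and all sufficiently large $K$, we have $\sum_{u=1}^N\mu(\tau_u=\infty)\leq\epsilon N$ for all $N$. Moreover, $\tau_u\to\infty$ almost surely as $u\to\infty$.
\end{lemma}
\begin{proof}
Let $\nu_\omega$ be the conditional law of $X$ given $\xi_j$. Let $\hat S(\omega)$ be the span of the vectors $\hat y$ with $y\in\operatorname{supp}\nu_\omega$. The conditional law of $X$ given $\xi_j^m$ is the image of $\nu_{T^m\omega}$ under $g_{\omega_{[0,m)}}$. In particular $M_{\omega_0}\hat S(T\omega)\subset\hat S(\omega)$. By ergodicity, $\dim\hat S$ is a constant $k$ and equality holds. We have $k\geq2$, because otherwise $X$ would be $\xi_j$-measurable and $H_j=0$. So none of these conditional laws is a point mass, and $\tau_u\to\infty$.

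Let $r_m$ be the norm of $M_{\omega_{[0,m)}}$ on $\bigwedge^2\hat S(T^m\omega)$, divided by $\|M_{\omega_{[0,m)}}\|^2$. Then
\[
r_0=1,\qquad r_m\ll e^{-\epsilon_0m},\qquad |\log(r_m/r_{m-1})|\ll\log(2\|M_{\omega_{m-1}}\|).
\]
Call $\omega$ \emph{$A$-good} if $\|M_{\omega_{-1}}\|\leq A$ and there are $k$ subsets of $\operatorname{supp}\nu_\omega$, each of measure at least $1/A$, such that $|\hat y_1\wedge\dots\wedge\hat y_k|\geq1/A$ whenever one point $y_i$ is chosen in each subset. Almost every $\omega$ is $A$-good for large $A$.

By \eqref{eq linear}, the conditional law of $X$ given $\xi_j^m$ has support of diameter $O(r_m)$. Suppose that $T^m\omega$ is $A$-good. For any choice of points as above, the vectors $\hat y_i\wedge\hat y_{i'}$ form a basis of $\bigwedge^2\hat S(T^m\omega)$ whose condition number is bounded in terms of $A$. So two of the points $g_{\omega_{[0,m)}}(y_i)$ are more than $c_Ar_m$ apart. A set of diameter at most $c_Ar_m$ therefore misses the image of one of the $k$ subsets, and has conditional measure at most $1-1/A$.

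Let $m(u)$ be the least $m$ with $r_m\leq2^{-u}$. If $T^{m(u)}\omega$ is $A$-good, then $r_{m(u)}$ is comparable to $2^{-u}$, with constants depending on $A$. Hence $\tau_u<\infty$ if $K$ is large in terms of $A$. We have $m(u)\ll u$, and each $m$ equals $m(u)$ for $O(\log(2\|M_{\omega_{m-1}}\|))$ values of $u$. Consequently
\[
\sum_{u=1}^N\mu(\tau_u=\infty)\ll N\int_{\{\omega\text{ is not $A$-good}\}}\log(2\|M_{\omega_{-1}}\|)\,d\mu .
\]
The integral tends to zero as $A\to\infty$.
\end{proof}

\begin{lemma}\label{lem growth}
Given $K$, $r$ and $\epsilon>0$, there is $\kappa>0$ such that the following holds for all large $L$. Let $Y\in\R^{d-j}$ and $U\in\R^j$ be random vectors of length at most $K$. Let $C_0=0,C_1,\dots,C_r$ be linear maps $\R^{d-j}\to\R^j$ such that
\begin{equation}\label{eq nondeg}
\|C_l\|\leq K,\qquad\max_l|\langle C_ly,y'\rangle|\geq|y||y'|/K\quad\text{for all }y,y'.
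\end{equation}
Put $U_l:=U+C_lY$, and assume that $\sum_lI([Y]_L;[U_l]_L)\leq\kappa L$. Assume also that, for $0\leq s<L$, the law of $Y$ dominates a mixture of $(K,s)$-spread measures of total mass $m_s$. Then $H([U]_L)\geq j\sum_sm_s-\epsilon L$.
\end{lemma}
\begin{proof}
It suffices to obtain an error $O(\epsilon L)$. We choose in turn large integers $\ell$, $m$ and $N\geq2m$, and then small numbers $\kappa'$ and $\kappa$. Translating the grid for $Y$ changes the mutual informations by $O(1)$. By averaging over translations, we may assume that the spread measures which are not contained in one cube of level $s-\ell$ have total mass, summed over $s$, at most $\epsilon L$.

Let $0\leq s\leq L-N$. Call a cube $Q$ of level $s-\ell$ \emph{good} if the $(K,s)$-spread measures inside $Q$ make up at least a fraction $\epsilon$ of its mass, and
\[
\sum_lI([Y]_{s+N};[U_l]_L\mid Y\in Q)\leq\kappa'.
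\]
The chain rule gives
\[
\sum_sI([Y]_{s+N};[U_l]_L\mid[Y]_{s-\ell})\leq(N+\ell)I([Y]_L;[U_l]_L).
\]
So for small $\kappa$ the good cubes have total mass, summed over $s$, at least $\sum_sm_s-3\epsilon L-N$.

Fix a good cube $Q$, and let $\nu$ be the law of $U$ given $Y\in Q$. Consider the subcubes $Q'$ of level $s+N$ such that, for every $l$, the laws of $[U_l]_L$ given $Y\in Q'$ and given $Y\in Q$ differ by at most $2^{-N}$ in total variation. By Pinsker's inequality, for small $\kappa'$ they carry more than a fraction $1-\epsilon/K$ of the mass of $Q$. Their union therefore has diameter greater than $2^{-s}/K$. Pick points $y'\in Q'$ and $y''\in Q''$ in two such subcubes with $|y'-y''|>2^{-s}/K$.

Define the distance between two laws as the infimum of $\EE\min\{1,2^s|V-V'|\}$ over their couplings $(V,V')$. This metric is convex and translation invariant. Each of the following laws is within $O(2^{-N})$ of the next:
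\begin{itemize}
\item the translate of $\nu$ by $C_ly'$;
\item the law of $U+C_ly'$ given $Y\in Q'$;
\item the law of $U_l$ given $Y\in Q'$;
\item the law of $U_l$ given $Y\in Q$.
\end{itemize}
The same holds for $y''$. So $\nu$ is within $O(2^{-N})$ of its translate by $t_l:=C_l(y'-y'')$.

By \eqref{eq nondeg}, we can successively select $j$ of the vectors $t_l$, each at distance at least $2^{-s}/K^2$ from the span of the previous ones. Their lengths are $O(2^{-s})$. Here and below, constants may depend on $K$ and $\ell$, but not on $m$ or $N$. Let $\nu'$ be the uniform measure on their linear combinations with coefficients in $\{0,\dots,2^m-1\}$. Then $\nu*\nu'$ is within $O(2^{m-N})$ of $\nu$.

Every translate of $\nu'$ gives mass $O(2^{-jm})$ to each cube of level $s$ and meets $O(1)$ cubes of level $s-m$. By concavity of conditional entropy, a vector $V$ with law $\nu*\nu'$ satisfies $H([V]_s\mid[V]_{s-m})\geq jm-O(1)$. We can couple $\nu*\nu'$ and $\nu$ within $2^{-s}$ outside an event of probability $O(2^{-m})$. Conditioning on whether this event occurs changes the conditional entropies by at most $1$. We obtain
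\[
H([U]_s\mid[U]_{s-m},\,Y\in Q)\geq jm-O(1).
\]
Average over $Q$, sum over $s$, and use $\sum_sH([U]_s\mid[U]_{s-m})\leq mH([U]_L)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop dichotomy}}
Enlarge the probability space by sequences $\omega^0=\omega,\omega^1,\omega^2,\dots$, each of law $\mu$, with a common future and conditionally independent pasts. Put $F:=F_j(\omega)$ and $G^l:=G_j(\omega^l)$. The space $G^l$ is the graph of a linear map $A_l:F^\perp\to F$. Let $C_l:=A_0-A_l$.

Almost surely the $G^l$ are dense in the support of their conditional law. By Lemma \ref{lem transversal}, every $j$-dimensional subspace is then transversal to some $G^l$. For unit vectors $y\in F^\perp$ and $y'\in F$, apply this to the subspace $\R(y+A_0y)\oplus(F\cap y'^\perp)$. It shows that $\langle C_ly,y'\rangle\neq0$ for some $l$.

Fix $\epsilon>0$. By compactness, there are $r$, $K$ and an event $\Omega_0$ of probability at least $1-\epsilon$ on which \eqref{eq nondeg} holds and $\|A_l\|\leq K$ for $l\leq r$. We take $K$ large enough for Lemma \ref{lem spread} as well.

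Let $L$ be large. Choose a finite partition $R$ which refines $\{\Omega_0,\Omega_0^c\}$, and on whose atoms $(F,G^0,\dots,G^r)$ varies by at most $2^{-L}$. On each atom fix one value $(\bar F,\bar G^0,\dots,\bar G^r)$ taken there. Let $Y$ and $Z_l$ be the orthogonal projections of $X$ to $\bar F^\perp$ and $(\bar G^l)^\perp$.

Let $n$ be large in terms of $L$. Choose an integer $t$ uniformly between $\chi_jn$ and $(\chi_j+\chi_{j+1})n/2$. A \emph{cell} is an atom of the partition generated by $[X]_t$ and $R$. For a random vector $V$, let $\mathsf h(V)$ be the entropy of $[V]_{t+L}$ on a given cell. Let $\EE$ denote the average over $t$ and over the cells.

\emph{Step 1: near independence.} Conditioning on $R$ changes entropies by at most $H(R)$. So Lemma \ref{lem LYformula} and telescoping in $t$ give, as $n\to\infty$,
\begin{align*}
\EE\,\mathsf h(X)&=\Gamma_dL+o(1),\\
\EE\,H([X]_{t+L}\mid[X]_t,R,\xi_0^n)&=\Gamma_jL+o(1),\\
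\EE\,H([X]_{t+L}\mid[X]_t,R,\xi_j(\omega^l))&=(\Gamma_d-\Gamma_j)L+o(1).
\end{align*}
The cell and $\xi_j(\omega^l)$ determine $Z_l$ up to $O(2^{-t-L})$, because they confine $X$ to a translate of $G^l$ inside a cube of side $2^{-t}$. Suppose that $T^n\omega$ lies in a fixed uniform set. Then by \eqref{eq linear} and \eqref{eq osel}, the set $\Delta(\omega_{[0,n)})$ lies within $2^{-\chi_{j+1}n+o(n)}\leq2^{-t-L}$ of $X+F$. So with probability $1-o(1)$, the cell and $\xi_0^n$ determine $Y$ up to $O(2^{-t-L})$.

It follows that $\EE\,\mathsf h(Y)$ is at most $\EE\,I([X]_{t+L};\xi_0^n\mid[X]_t,R)+O(1)$, and similarly for $Z_l$. That is,
\begin{equation}\label{eq projections}
\EE\,\mathsf h(Y)\leq(\Gamma_d-\Gamma_j)L+O(1),\qquad\EE\,\mathsf h(Z_l)\leq\Gamma_jL+O(1).
\end{equation}
Thus $\mathsf i_l:=\mathsf h(Y)+\mathsf h(Z_l)-\mathsf h(X)$ satisfies $\EE\,\mathsf i_l\leq O(1)$.

Let $\vartheta_l>0$ be the sine of the angle between $F$ and $G^l$. The pair $(Y,Z_l)$ determines $X$ with a loss of precision governed by this angle, and $\mathsf h(X)\leq dL$. Hence
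\[
\mathsf i_l\geq-d\min\{L,\log(1/\vartheta_l)\}-O(1).
\]
By dominated convergence, $\limsup_n\EE\,|\mathsf i_l|=o(L)$ as $L\to\infty$.

On a cell in $\Omega_0$, let $U_l$ be the projection of $X$ to $\bar F$ along $\bar G^l$. Then $U_l=U_0+\bar C_lY$, where the maps $\bar C_l$ satisfy \eqref{eq nondeg}. On such a cell,
\[
\mathsf h(U_l)=\mathsf h(Z_l)+O_K(1),\qquad I([Y]_{t+L};[U_l]_{t+L})=\mathsf i_l+O_K(1).
\]
Center the cell and rescale it by $2^t$. For any fixed $\kappa$, the hypothesis on mutual information in Lemma \ref{lem growth} then holds on all cells in $\Omega_0$, except for a set of cells whose average probability tends to zero as $L\to\infty$.

\emph{Step 2: spread measures.} Let $0\leq s<L$, $u:=t+s$ and $\tau:=\tau_u$. By Lemma \ref{lem spread}, the event $\tau=\infty$ has average probability $O(\epsilon)$. The $\sigma$-algebras $\xi_j^m$ increase to the one generated by $\omega$, and $\tau_u\to\infty$. So by martingale convergence,
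\[
\sum_{\varrho\in R}\bigl\|\PP(\varrho\mid\omega)-\PP(\varrho\mid\xi_j^\tau)\bigr\|_{L^1}\to0\qquad(n\to\infty).
\]
This sum bounds the mean total variation distance between the conditional laws of $X$ given $\xi_j^\tau$ and given $(\xi_j^\tau,R)$. The second law is absolutely continuous with respect to the first. Hence it is $(2K,u)$-spread with average probability $1-O(\epsilon)$.

This law is carried by $X+G^0$. On $\Omega_0$, the projection to $\bar F^\perp$ is bi-Lipschitz on $G^0$, with a constant depending only on $K$. So the corresponding law of $Y$ is $(K',u)$-spread, with $K'$ independent of $L$. The law of $X$ is contained in one cube of level $t$ unless $X$ is within $2K2^{-t-s}$ of the boundary of $[X]_t$. By the choice of the grid, this has average probability $O(K2^{-s})+o(1)$.

Consequently, on each rescaled cell in $\Omega_0$ the law of $Y$ dominates a mixture of $(K',s)$-spread measures of some total mass $m_s$. Setting $m_s:=0$ on the other cells, we have for large $n$
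\[
\EE\sum_{s<L}m_s\geq(1-O(\epsilon))L-O_K(1).
\]

\emph{Step 3: conclusion.} Apply Lemma \ref{lem growth} on each non-exceptional cell in $\Omega_0$, and take the average. With \eqref{eq projections} we obtain
\[
\Gamma_jL\geq jL-O(\epsilon L)-o(L).
\]
The constant in $O(\epsilon L)$ depends only on $d$ and the exponents. Letting $L\to\infty$ and then $\epsilon\to0$ gives $\Gamma_j\geq j$.\qed

\section{The Jacobi--Perron and Brun maps}\label{app alg}
The facts below are essentially classical \cite{Sch,BG}. We include the short verifications.

\emph{Condition (R1).} For the Brun map there is one polytope. The letters are the pairs $(n,j)$ with $n\geq1$ and $1\leq j\leq d$, and
\[
M_{(n,j)}(y_0,\dots,y_d)=(ny_0+y_j,\,y_0,\dots,y_{j-1},y_{j+1},\dots,y_d).
\]
For the Jacobi--Perron map the polytopes are the $d!$ open simplices in $(0,1)^d$ given by the orderings of the coordinates. For integers $n_1,\dots,n_{d-1}\geq0$ and $n=n_d\geq1$ put
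\[
M_{(n_1,\dots,n_d)}(y_0,\dots,y_d)=(n_dy_0+y_d,\,y_0,\,n_1y_0+y_1,\dots,n_{d-1}y_0+y_{d-1}).
\]
A letter consists of such a vector and a simplex on which $n_i+y_i<n_d+y_d$ for all $i<d$. These data determine the order of $1,n_1+y_1,\dots,n_{d-1}+y_{d-1}$, so (R1) holds. The vector $(0,\dots,0,1)$ is allowed with every simplex, so there is a loop with $n\equiv1$. For both maps, $a_1=n$ on the branch.

To see that the Jacobi--Perron graph is strongly connected, put $S(v):=\{i:x_i<x_1\text{ on }\Delta_v\}$. The image $f(\Delta_v)$ contains every simplex on which the $y_{i-1}$, $i\in S(v)$, are ordered like the $x_i$. If $S(v)=\emptyset$, these are all the simplices. Otherwise one of them has a smaller set $S$: make $y_1$ the least coordinate if it is unconstrained, and if not, put the unconstrained coordinates on top.

\emph{Condition (R2).} In both cases, induction shows that the top row of $M_w$ is non-negative and that its first entry $q_w$ is its largest. So the first coordinate of $M_w\hat x$ lies in $[q_w,(d+1)q_w]$. Since $\Delta(w)$ lies in the unit cube, $|M_w\hat x|\asymp q_w$ on the whole simplex. Hence $\|M_w\|\asymp q_w$.

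Each $M_a$ is the product of a permutation matrix and a transvection of norm comparable to $n$. Its singular values are therefore comparable to $n,1,\dots,1,1/n$. This gives $\Phi^s(a)\asymp n^{-s-(s-d+1)^+}$ and the second part of (R3).

\emph{Condition (R3).} For the Jacobi--Perron map, let $p_m$ be the image of the origin under the map given by the first $m$ letters of a word. For $m\geq d$, the cylinder of length $m$ lies in the convex hull of $p_{m-d},\dots,p_m$. The point $p_{m+1}$ is a convex combination of these points with weight at least $1/(d+1)$ on $p_m$. So the diameter of the hull shrinks by a factor $1-(d+1)^{-d}$ every $d$ steps.

For the Brun map, the vertices of $\Delta(w)$ are represented by $c_k:=M_w(e_0+\dots+e_k)$, whose first coordinates lie in $[q_w,(d+1)q_w]$. Appending $(n,j)$ to $w$ replaces $c_k$ by $(n-1)c_0+c_{k+1}$ if $k<j$, and by $nc_0+c_k$ if $k\geq j$. Trace all vertices backwards along the second terms of these formulas. Within $d+1$ letters, we meet a letter for which $n\geq2$ or all current indices are at least $j$. All vertices then have weight at least $(d+2)^{-d-1}$ on a common point. So the diameter shrinks by a fixed factor every $d+1$ steps.

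\emph{Condition (R4).} The Zariski closure of a semigroup of invertible matrices is a group. For the Brun map it contains $M_{(n,j)}$ for all real $n$. So it contains the cycles $M_{(0,j)}$, which generate all permutation matrices, and the elementary matrices $M_{(n,j)}M_{(0,j)}^{-1}$.

For the Jacobi--Perron map, the vectors with $1\leq n_1<\dots<n_d$ give loops at the simplex $y_1<\dots<y_d$, and they are Zariski dense in $\R^d$. So the closure contains the cyclic permutation matrix $M_{(0,\dots,0)}$, and all elementary matrices whose off-diagonal entry lies in one fixed column. In both cases conjugation yields all elementary matrices, and these generate $\mathrm{SL}_{d+1}(\R)$.

\end{document}
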